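\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\mm}{\mathrm m}

\title{Stokes Maps and Modularity\\in the $(p,q)$ String Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all coprime integers $2\le p<q$, we prove that a product of nonlinear
Stokes maps of the $(p,q)$ string equation is a modular transformation:
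$\bS_{N-1}\circ\cdots\circ\bS_0=\mathsf T^{(N-1)/2}\circ\mathsf S$.
Here $N$ is odd, $Np\equiv1$ modulo $p+q$, and $\mathsf S,\mathsf T$ are
explicit integral symplectic matrices of size $(p-1)(q-1)$. The case $(2,3)$
is the identity that Iwaki and Tamarin obtained for Painlev\'e~I under
summability assumptions. We make no such assumption. The Stokes maps are
defined by the asymptotics of actual solutions, which we derive from a
Riemann--Hilbert problem of rank $p$. We also determine how the tau function
transforms under $\mathsf S$ and $\mathsf T$, including the constants, and
prove a dilogarithmic formula for its Stokes jump.
\end{abstract}

\tableofcontents

\section{Introduction}

The $(p,q)$ string equation describes the isomonodromic deformations of a
linear system of rank $p$ with one ramified irregular singularity
\cite{Moore}. The family contains Painlev\'e~I for $(2,3)$, its hierarchy for
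$p=2$, and the equation of the Ising model coupled to gravity for $(3,4)$.
The aim of this paper is to compute the nonlinear Stokes maps of all these
equations and to relate them to modular transformations of the tau function.

For Painlev\'e~I, the asymptotics of the general solution go back to Kapaev
and Kitaev \cite{Kap,KK}. Lisovyy--Roussillon \cite{LR} found the connection
constants of the tau function by the method of \cite{ILP}, and Painlev\'e~II
is treated in \cite{ILTZ}. The Stokes automorphisms of the transseries were
described in \cite{BSSV}, and Iwaki--Mari\~no \cite{IM} expressed their action
on the tau function by a dilogarithm. Iwaki--Tamarin \cite{IT} then found that
three consecutive Stokes maps compose to a modular transformation, and
computed the constants $C_T=e^{\pi i/30}$ and $C_S=e^{\pi i/20}$. Their
derivation assumes Borel summability, convergence of a Fourier series and
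exact WKB connection formulas. They ask for an extension to the Painlev\'e~I
hierarchy.

For $p=2$, Stokes automorphisms have been derived from eigenvalue tunnelling
in \cite{KRSST}. According to \cite{IT}, cyclic relations and dilogarithm
identities for the hierarchy are found or conjectured in \cite{Tam} and in
forthcoming work; we have not seen these sources. For $p\ge3$, the spectral
curve and its instanton actions are known \cite{SS,FIM}, as are special Stokes
data \cite{CIY} and the asymptotics of a special solution of the $(3,4)$
equation \cite{Hay}. We know of no earlier determination of the Stokes maps or
tau-function constants of the general solution.

We work in the conformal background, with cosmological constant $M$. The
spectral curve then has $g=(p-1)(q-1)/2$ nodes. Let $N$ be the least positive
odd integer with $Np\equiv1 \pmod{p+q}$. Our results are as follows.
\begin{enumerate}
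\item We find the asymptotics of the tau function on the anti-Stokes rays for
generic Stokes data (Theorem~\ref{thm:as}, Proposition~\ref{prop:rays}).
\item We compute the Stokes maps and prove (Theorem~\ref{thm:main})
\[
 \bS_{N-1}\circ\cdots\circ\bS_0=\mathsf T^{(N-1)/2}\circ\mathsf S,
 \qquad \mathsf S,\mathsf T\in Sp(2g,\mathbb Z).
\]
\item We determine the modular constants (Theorem~\ref{thm:const}) and the
Stokes jump of the tau function (Theorem~\ref{thm:jump}).
\end{enumerate}
Three features appear only for $p\ge3$. The basic Stokes map consists of $p-1$
layers of mutations instead of one. The element $\mathsf S$ is no longer an
exchange of coordinates. And the identity can require several turns around
infinity.

By a Stokes map we mean the change of the parameters of one asymptotic formula
between consecutive anti-Stokes rays. For Painlev\'e~I this gives the maps of
\cite{IT}. We neither assume nor prove Borel summability.

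Several ideas are borrowed. Stokes multipliers of higher-order equations obey
a T-system \cite{DDT}, whose periodicity can be proved with determinants
\cite{Vol}. Cecotti--Neitzke--Vafa \cite{CNV} related this periodicity to the
rotational symmetry of the curves $y^p=x^q$. Fixing a constant at a symmetric
solution is the strategy of \cite{LR,IT}. We use a different symmetric
solution, whose tau function vanishes at the origin to order
$(p^2-1)(q^2-1)/24$.

Section~2 sets up the problem and states the asymptotics. Section~3 derives
the $T$- and $S$-transformations from the rotational symmetry. Section~4
proves the main identity and computes the constants, and Section~5 lists open
questions. Appendix~A contains the Riemann--Hilbert analysis, and Appendix~B
treats the symmetric solution.

\section{Stokes Structure of the $(p,q)$ String Equation}

Throughout, $2\le p<q$ are coprime and
\[
 h=p+q,\qquad g=\frac{(p-1)(q-1)}2,\qquad
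 d=\frac{(p^2-1)(q^2-1)}{24},\qquad \gamma=\frac g{12h}.
\]
We define the integer $\ell$ by $Np=1+h\ell$.

\subsection{Isomonodromy system}

The Stokes data are sequences $(v_l)_{l\in\mathbb Z}$ in $\mathbb C^p$ with
\begin{equation}\label{eq:data}
 \det(v_l,\dots,v_{l+p-1})=1,\qquad v_{l+h}=(-1)^{p-1}v_l,
\end{equation}
taken modulo $SL_p$. They form a variety $\mathcal M$ of dimension $2g$. Since
$p$ and $h$ are coprime, a point of $\mathcal M$ is determined by the lines
$\mathbb Cv_l$. By \eqref{eq:data},
\begin{equation}\label{eq:rec}
 v_{l+p}-(-1)^{p-1}v_l\in\operatorname{span}(v_{l+1},\dots,v_{l+p-1}).
\end{equation}

The times $t=(t_j)$ are the coefficients of
\[
 \Theta(\zeta)=-\frac{\zeta^h}h+\sum_{0<j<h,\ p\nmid j}t_j\zeta^j .
\]
Define $\zeta_l(x)$ by $\zeta_l^p=x$ and $\zeta_l^h=x^{h/p}e^{-2\pi il/p}$.
Define $\kappa$ by $\kappa^p=(-1)^{p-1}$ and
$\kappa^h=(-1)^{p-1}e^{\pi i(p-1)/p}$. We seek an entire $p\times p$ matrix
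$\Psi(x)$ such that, for every $l$,
\begin{equation}\label{eq:RH}
 \Psi(x)v_l=\kappa^lx^{-\frac{p-1}{2p}}e^{\Theta(\zeta_l)}
 \Bigl(\zeta_l^j\bigl(1+O(\zeta_l^{-1})\bigr)\Bigr)_{j=0}^{p-1},
 \qquad \Bigl|\arg x-\frac{2\pi l}h\Bigr|\le\frac{\pi p}h .
\end{equation}
By Liouville's theorem, $\Psi$ is unique up to a constant unipotent lower
triangular left factor, and $Q=\Psi'\Psi^{-1}$ and
$\partial_{t_j}\Psi\,\Psi^{-1}$ are polynomial in $x$. The compatibility
conditions are the string equation and its commuting flows \cite{Moore}.

Write the formal solution as $Ge^{\Theta}$, where $\Theta$ now stands for the
diagonal matrix of the $\Theta(\zeta_l)$. Then $G$ is a power series in $1/x$
with unipotent lower triangular leading term, times $x^\Delta$, times a
constant matrix. Here $\Delta=\operatorname{diag}\bigl(\frac{2j-p+1}{2p}\bigr)$.
Following \cite{ILP}, we set
\begin{equation}\label{eq:omega}
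 \omega=\Res_{x=\infty}\Tr\bigl(Q\,\dd G\,G^{-1}\bigr),
\end{equation}
where $\dd$ acts on the times and on the Stokes data. In the time directions,
$\omega$ is the Jimbo--Miwa--Ueno form $-\Res\Tr(G^{-1}G'\,\dd\Theta)$.

\begin{lem}\label{lem:omega}
Consider a connected open set of parameters in which \eqref{eq:RH} is
somewhere solvable. Then $\dd\omega$ is a two-form on $\mathcal M$,
independent of $t$. Locally, $\omega-\dd\log f$ is holomorphic for some
holomorphic function $f$.
\end{lem}

\begin{proof}
Let $\partial$ be a time derivative and $X$ any coordinate vector field. Put
$\Xi_X=(XG)G^{-1}$ and $Q_\partial=\partial\Psi\,\Psi^{-1}$. From
$\partial Q=Q_\partial'+[Q_\partial,Q]$ and
$\partial\Xi_X=XQ_\partial+[Q_\partial,\Xi_X]$ we get
$\partial\,\omega(X)=-\Res\Tr(Q_\partial\Xi_X')$. From
$X(G^{-1}G')=G^{-1}\Xi_X'G$ we get
$X\omega(\partial)=-\Res\Tr((Q_\partial-\Xi_\partial)\Xi_X')$. The difference
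vanishes because $\Xi_\partial=O(1)$ and $\Xi_X'=O(x^{-2})$. This proves the
first claim.

By \eqref{eq:rec}, the leading terms in \eqref{eq:RH} define a piecewise
holomorphic matrix with exponentially small jumps on $h$ rays. Solving the
small-norm problem for these jumps near infinity gives an invertible matrix
$\Psi_\infty$ on $|x|>r_0$ that satisfies \eqref{eq:RH} and is locally
holomorphic in the parameters. Solutions $\Psi$ correspond to Birkhoff
factorizations $\Psi_\infty=H^{-1}\Psi$ with $H(\infty)=1$. Substitution in
\eqref{eq:omega} shows that $\omega$ differs by a holomorphic form from
\[
 \frac1{2\pi i}\oint\Tr\bigl(\Psi^{-1}\Psi'\,
 \Psi_\infty^{-1}\dd\Psi_\infty\bigr)\,\dd x .
\]
By Malgrange's theorem \cite{Mal,Pal}, this form is locally holomorphic after
subtracting $\dd\log f$, where $f$ is a regularized determinant of the
Toeplitz operator of the loop $\Psi_\infty$.
\end{proof}

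\subsection{Coordinates on the Stokes data}

A \emph{site} is a pair $a=(m,n)$ with $0<m<p$ and $0<n<q$. It is even or odd
according to the parity of $m+n$.

For $m+n+k$ odd, let $T_{m,n}(k)$ be the determinant of the $p-m$ consecutive
vectors centred at $l=(k-n-p)/2$, followed by the $m$ consecutive vectors
centred at $l=(k+n)/2$. It equals $1$ if $m=0,p$ or $n=0,q$. The three-term
Pl\"ucker relation and \eqref{eq:data} give
\begin{align}
 T_{m,n}(k+1)T_{m,n}(k-1)&=T_{m-1,n}(k)T_{m+1,n}(k)+T_{m,n-1}(k)T_{m,n+1}(k),
 \label{eq:Tsys}\\
 T_{m,n}(k+h)&=T_{p-m,q-n}(k).\label{eq:per}
\end{align}
Together with the consecutive minors, $T(k)$ and $T(k+1)$ form Scott's initial
cluster of the Grassmannian \cite{Scott}. They are therefore coordinates on an
open torus in $\mathcal M$.

Let $A$ and $A'$ be the adjacency matrices of the grid of sites in the $m$-
and $n$-directions, and put $B=A-A'$. Let $U_j$ be the polynomials defined by
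$U_{-1}=0$, $U_0=1$ and $U_{j+1}=xU_j-U_{j-1}$. Then
$U_{p-1}(A)=U_{q-1}(A')=0$. By Euclid's algorithm, $U_{p-1}$ and $U_{q-1}$
generate the unit ideal of $\mathbb Z[x]$. Hence $B$ is invertible over
$\mathbb Z$. It exchanges the $g$ even sites with the $g$ odd ones.

Put
\[
 \lambda(k)=\frac{\log T(k)}{2\pi i},\qquad
 \Lambda(k)=\bigl(\lambda(k),\lambda(k+1)\bigr).
\]
For $\Lambda=(\lambda,\rho)$ let $y=e^{-2\pi iB\rho}$, taken componentwise, and
define
\begin{equation}\label{eq:KL}
 \mathsf K\Lambda=\Bigl(\lambda-\frac{\log(1+y)}{2\pi i},\,\rho\Bigr),\qquad
 \mathsf L\Lambda=(\rho,A\rho-\lambda),\qquad \mm=\mathsf L\mathsf K .
\end{equation}
Logarithms are real where all $T>0$, and are continued from there. After
exponentiation, all our maps are birational.

Let $\mathsf V$ be the relabelling $(m,n)\mapsto(p-m,n)$, and $\mathsf I$ the
relabelling $(m,n)\mapsto(p-m,q-n)$. Equations \eqref{eq:Tsys} and
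\eqref{eq:per}, together with $U_{p-2}(A)=\mathsf V$, give
\begin{equation}\label{eq:orders}
 \Lambda(k+1)=\mm\,\Lambda(k),\qquad \mm^h=\mathsf I,\qquad
 \mathsf L^p=-\mathsf V .
\end{equation}

Let $L(x)=\operatorname{Li}_2(x)+\frac12\log x\log(1-x)$ be the Rogers
dilogarithm, and set
\[
 \vartheta=\pi i\,(B\lambda\cdot\dd\rho-B\rho\cdot\dd\lambda),\qquad
 \cL(\Lambda)=\sum_aL\Bigl(\frac{y_a}{1+y_a}\Bigr).
\]
Differentiation gives
\begin{equation}\label{eq:pot}
 \mathsf L^*\vartheta=\vartheta,\qquad
 \mathsf K^*\vartheta=\vartheta+\frac{\dd\cL}{2\pi i}.
\end{equation}
We call a linear map \emph{modular} if it is integral and preserves
$\vartheta$. As $B$ is unimodular, these maps form the group
$Sp(2g,\mathbb Z)$.

\subsection{Asymptotics on an anti-Stokes ray}

Define $w\sim\zeta$ by $w^p+Mw^{-p}=\zeta^p$. The conformal background is the
choice of times for which $\Theta$ is the polynomial part of
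$-w^h/h+Mw^{q-p}/(q-p)$. Thus $t_{h-2pj}$ is a multiple of $M^j$, and the other
times vanish. We write $\tau(M)$ for the restriction of $\tau(t)$, and put
\[
 s=M^{h/2p},\qquad \cR_k=\{\arg M=\pi(2k-p)/h\}.
\]
The $\cR_k$ are $h$ distinct rays in the $M$-plane. On $\cR_{jp}$ we have
$\arg s=\pi(j-\frac12)$. These are the consecutive anti-Stokes rays of one
branch of the background. The Stokes line $\arg s=\pi j$ lies between
$\cR_{jp}$ and $\cR_{(j+1)p}$.

With $\chi_n(w+w^{-1})=w^n+w^{-n}$, the spectral curve is given by
\[
 \xi=\chi_p(z),\qquad \Phi(z)=\frac{\chi_{q-p}(z)}{q-p}-\frac{\chi_h(z)}h,
 \qquad \dd\Phi=-\frac1p\chi_q(z)\,\dd\xi .
\]
Its nodes correspond to the even sites $a=(m,n)$. The node $a$ lies over
$\xi_n=2\cos(\pi n/q)$. Its preimages are $z_a^\pm=2\cos\theta^\pm$, where
$p\theta^\pm\equiv\pi n/q$ and $q\theta^\pm\equiv\pm\pi m/p$ modulo $2\pi$. The
difference of $\Phi$ on the two branches is
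$\cA_a-\frac12\varkappa_a(\xi-\xi_n)^2+\cdots$, with
\[
 \cA_a=\frac{8q}{q^2-p^2}\sin\frac{\pi m}p\sin\frac{\pi n}q,\qquad
 \varkappa_a=\frac{2q}{p^2}\,\frac{\sin(\pi m/p)}{\sin(\pi n/q)} .
\]
Define a real symmetric matrix $\beta$ by
\[
 e^{\beta_{aa}}=\frac{|\chi_p'(z_a^+)\chi_p'(z_a^-)|^{-1}}
 {\varkappa_a(z_a^+-z_a^-)^2},\qquad
 e^{\beta_{ab}}=\left|\frac{(z_a^+-z_b^+)(z_a^--z_b^-)}
 {(z_a^+-z_b^-)(z_a^--z_b^+)}\right|\quad(a\ne b).
\]
With $G_2$ the Barnes function, put
\begin{equation}\label{eq:Z}
 \cZ(s,\nu)=s^{-\gamma}\exp\Bigl(-\frac{qs^2}{q^2-p^2}+s\,\cA\cdot\nu
 +\frac12\nu\cdot(\beta-\pi iAB^{-1})\nu\Bigr)
 \prod_a\frac{G_2(1+\nu_a)}{(2\pi)^{\nu_a/2}s^{\nu_a^2/2}} .
\end{equation}

\begin{thm}\label{thm:as}
Write $\Lambda(0)=(\lambda,\rho)$ and $\nu=B\lambda+\frac12$. There is an
entire function $\tau(t;\lambda,\rho)$, periodic under
$\rho\mapsto\rho+\mathbb Z^g$, with
\begin{equation}\label{eq:norm}
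 \dd\log\tau=\omega-2\pi i\,\nu\cdot\dd\rho
\end{equation}
and with the following asymptotics. Suppose that
$|\operatorname{Re}\nu_a|\le\varsigma<\frac12$ and $\nu_a\neq0$ for all $a$.
Then, as $M\to\infty$ along $\cR_0$,
\begin{equation}\label{eq:as}
 \frac{\tau}{\cZ(s,\nu)}=1+\sum_a\Bigl(\sigma_a^+e^{s\cA_a}s^{-\frac12-\nu_a}
 +\sigma_a^-e^{-s\cA_a}s^{-\frac12+\nu_a}\Bigr)+O\bigl(|s|^{-1+2\varsigma}\bigr),
\end{equation}
where
\begin{equation}\label{eq:sigma}
 \sigma_a^+=\varepsilon_a\frac{\Gamma(1+\nu_a)}{\sqrt{2\pi}}\,
 e^{\frac12\beta_{aa}+(\beta\nu)_a+2\pi i\rho_a-\pi i(A\lambda)_a},\qquad
 \sigma_a^+\sigma_a^-=\varepsilon_a'e^{\beta_{aa}}\nu_a .
\end{equation}
The signs $\varepsilon_a,\varepsilon_a'$ do not depend on the Stokes data.
\end{thm}

The proof is in Appendix~A. The hypothesis can be met on a dense open subset of
$\mathcal M$ by a choice of logarithms. For $\varsigma<\frac16$, every
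displayed term of \eqref{eq:as} is larger than the remainder.

We also use the symmetric normalization
\[
 \hat\tau=e^{\pi i(B\lambda+1)\cdot\rho}\,\tau,\qquad
 \dd\log\hat\tau=\omega-\vartheta .
\]

\section{Modular Transformation and Rotational Symmetry}

\subsection{The $\mathbb Z_{2h}$-symmetry and Stokes data}

Let $\varpi$ act on the times by $t_j\mapsto-e^{\pi ij/h}t_j$. It sends $M$ to
$e^{-2\pi ip/h}M$, and $\cR_{k+p}$ to $\cR_k$.

\begin{lem}\label{lem:sym}
The form $\omega$ is invariant under $(t,v)\mapsto(\varpi t,v^\varpi)$, and is
conjugated by $(t,v)\mapsto(\bar t,v^\dagger)$, where
\[
 T^\varpi_{m,n}(k)=T_{p-m,n}(k+p),\qquad
 T^\dagger_{m,n}(k)=\overline{T_{p-m,n}(p-k)} .
\]
\end{lem}

\begin{proof}
The matrix $\overline{\Psi(\bar x)}$ solves \eqref{eq:RH} with times $\bar t$
and vectors $\bar v_{-l}$. This gives the second statement.

For the first, take the inverse transpose of $\Psi(e^{\pi ip/h}x)$ and reverse
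its rows. Up to constant factors, it solves \eqref{eq:RH} with exponent
$-\Theta(e^{\pi i/h}\zeta)$ and with the dual vectors
$\det(v_{l+1},\dots,v_{l+p-1},\cdot\,)$. This operation preserves
\eqref{eq:omega}.

By \eqref{eq:data}, a wedge of consecutive dual vectors is, up to sign, the
Hodge dual of the wedge of the consecutive vectors that they all annihilate.
Hence $T^\varpi_{m,n}(k)$ is a constant times $T_{p-m,n}(k+p)$. The constant
is $1$, as one sees at the symmetric point of Appendix~B.
\end{proof}

\subsection{The $T$-transformation}

Define the modular map
\[
 \boxed{\mathsf T(\lambda,\rho)=(\lambda,\rho+B\lambda)}
\]
and the following coordinates on $\mathcal M$:
\begin{equation}\label{eq:Lj}
 \Lambda_{2j}=\mathsf T^j\Lambda(2jp),\qquad
 \Lambda_{2j+1}=\mathsf T^j\mathsf L^{1-p}\Lambda(2jp+p-1).
\end{equation}

\begin{prop}\label{prop:rays}
For every $j\in\mathbb Z$ there is an entire function $\tau_j(t;\Lambda_j)$
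that satisfies \eqref{eq:norm} in the coordinates $\Lambda_j$ and has the
asymptotics \eqref{eq:as}--\eqref{eq:sigma} on $\cR_{jp}$. Here
$\arg s=\pi(j-\frac12)$, and the signs are the same for all $j$. Moreover,
\begin{equation}\label{eq:T}
 \tau_j(\varpi^2t;\Lambda)=e^{2\pi i\gamma+\pi i\nu\cdot\nu}\,
 \tau_{j+2}(t;\mathsf T\Lambda).
\end{equation}
\end{prop}

\begin{proof}
Take $\tau_0=\tau$. By \eqref{eq:orders},
\[
 \Lambda_1=\mathsf V\bigl(-\lambda(p),\,\lambda(p-1)-A\lambda(p)\bigr).
\]
If $\Lambda_1=(\lambda,\rho)$, the point $v^\dagger$ therefore has coordinates
$\Lambda(0)=(\bar\lambda,A\bar\lambda-\bar\rho)$. Put
\[
 \tau_1(t;\lambda,\rho)=e^{-\pi i\nu\cdot AB^{-1}\nu}\,
 \overline{\tau(\bar t;\bar\lambda,A\bar\lambda-\bar\rho)} .
\]
It satisfies \eqref{eq:norm} by Lemma~\ref{lem:sym}. Complex conjugation maps
$\cR_p$ to $\cR_0$. The prefactor restores the Gaussian factor in
\eqref{eq:Z}, and the substitution leaves $2\pi i\rho-\pi iA\lambda$ unchanged
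after conjugation. This proves the case $j=1$.

Now define the other $\tau_j$ by \eqref{eq:T}. The map $\varpi^2$ shifts $k$ by
$2p$ and replaces $s$ by $e^{-2\pi i}s$. This multiplies $\cZ$ by
$e^{2\pi i\gamma+\pi i\nu\cdot\nu}$. It multiplies the two terms of node $a$ in
\eqref{eq:as} by $e^{\pm2\pi i(B\lambda)_a}$, which is the effect of
$\mathsf T$ on $\sigma_a^\pm$. Finally, \eqref{eq:norm} is preserved because
$\nu\cdot\dd(B\lambda)=\frac12\dd(\nu\cdot\nu)$.
\end{proof}

Thus one solution is described on all the rays $\cR_{jp}$ by a single
asymptotic formula, continued in $s$, with parameters $\Lambda_j$. The
\emph{Stokes map} across the line $\arg s=\pi j$ is
\[
 \bS_j:\Lambda_j\longmapsto\Lambda_{j+1}.
\]

\subsection{The $S$-transformation}

The rotation $\varpi^{N-1}$ multiplies $M$ by $e^{2\pi i(p-1)/h}$. It maps
$\cR_1$ to $\cR_p$ and shifts $k$ by $(N-1)p$. The rotated Stokes data thus
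have the coordinate $\Lambda_1=\mathsf L^{1-p}\Lambda(Np-1)$. Since
$Np-1=h\ell$, equation \eqref{eq:orders} shows that this is a linear function
$\mathsf S\Lambda(0)$ of the original coordinates:
\begin{equation}\label{eq:Sdef}
 \mathsf S=\mathsf L^{1-p}\mathsf I^\ell,\qquad
 \boxed{\mathsf S(\lambda,\rho)=\mathsf P(-\rho,\lambda-A\rho)},\qquad
 \mathsf P=\mathsf V\mathsf I^\ell .
\end{equation}
The map $\mathsf S$ is modular by \eqref{eq:pot}. Hence $\hat\tau_0(t;\Lambda)$
and $\hat\tau_1(\varpi^{N-1}t;\mathsf S\Lambda)$ have the same logarithmic
differential, and their ratio is a constant. We compute it in
Section~\ref{sec:const}.

\section{Stokes Maps and Modularity}

\subsection{Monodromy of the parameters}

\begin{thm}\label{thm:main}
The Stokes maps are
\begin{equation}\label{eq:Smaps}
 \bS_0=\mathsf L^{1-p}\,\mm^{p-1},\qquad
 \bS_1=\mathsf T\,\mm^{p+1}\mathsf L^{p-1},\qquad
 \bS_{j+2}=\mathsf T\,\bS_j\,\mathsf T^{-1}.
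\end{equation}
They satisfy
\begin{equation}\label{eq:main}
 \boxed{\bS_{N-1}\circ\cdots\circ\bS_1\circ\bS_0
 =\mathsf T^{(N-1)/2}\circ\mathsf S .}
\end{equation}
\end{thm}

\begin{proof}
Formulas \eqref{eq:Smaps} follow from \eqref{eq:Lj} and
$\Lambda(k+1)=\mm\Lambda(k)$. Their product is
$\mathsf T^{(N-1)/2}\mathsf L^{1-p}\mm^{Np-1}$, and
$\mm^{Np-1}=\mm^{h\ell}=\mathsf I^\ell$.
\end{proof}

The path from $\cR_0$ to $\cR_{Np}$ makes $\ell$ full turns and one further
step of angle $2\pi/h$. The map $\bS_0$ is the ordered product of the $p-1$
maps $\mathsf L^{-k}\mathsf K\mathsf L^k$ with $0\le k\le p-2$. Each of them
consists of $g$ commuting logarithmic shifts of the kind found in \cite{IM}.

\subsection{The tau-function constants}\label{sec:const}

Appendix~B constructs a point $\Lambda_*$ at which
$T_{m,n}(k)=T^*_{m,n}>0$ is independent of $k$ and invariant under $\mathsf V$
and $\mathsf I$. At this point the tau function vanishes on the $t_1$-axis to
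order exactly $d$.

Kirillov's identity \cite{Kir} states that
\[
 \sum_{m,n}L\Bigl(\frac{T^*_{m,n-1}T^*_{m,n+1}}{(T^*_{m,n})^2}\Bigr)
 =\frac{\pi^2}6\,\frac{(p-1)(q-1)q}h .
\]
One of the two reflections of the grid exchanges even and odd sites. Hence
\begin{equation}\label{eq:Kir}
 \cL(\mm^k\Lambda_*)=\frac{\pi^2gq}{6h}\qquad\text{for all }k .
\end{equation}

The rotation $\varpi^N$ multiplies $M$ by $e^{-2\pi i/h}$ and acts on the
Stokes data by $\mathsf P\mm$. By \eqref{eq:pot}, there is a constant $C_0$
such that
\begin{equation}\label{eq:cyc}
 \boxed{\hat\tau(\varpi^Nt;\mathsf P\mm\Lambda)
 =C_0\,e^{\frac i{2\pi}\cL(\Lambda)}\,\hat\tau(t;\Lambda).}
\end{equation}
The point $\Lambda_*$ is fixed by $\mathsf P\mm$, and $\varpi^N$ multiplies
$t_1$ by $-e^{\pi iN/h}$. Comparing the coefficients of $t_1^d$ at $\Lambda_*$
gives
\begin{equation}\label{eq:C0}
 \boxed{C_0=(-1)^d\exp\Bigl(\frac{\pi i}h\Bigl(Nd-\frac{gq}{12}\Bigr)\Bigr).}
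\end{equation}

We next rewrite \eqref{eq:cyc} as a connection formula between adjacent rays.
Put $\nu'=B\rho+\frac12$ and
\[
 F(\nu)=(2\pi)^{-\nu}e^{\pi i\nu^2/2}\frac{G_2(1+\nu)}{G_2(1-\nu)},\qquad
 \dd\log F=-\nu\,\dd\log(1-e^{-2\pi i\nu}).
\]
Integrating the difference of the two forms \eqref{eq:norm}, we obtain
\begin{equation}\label{eq:Barnes}
 \frac{\tau(\varpi^Nt;\mathsf P\mm\Lambda)}{\tau(t;\Lambda)}
 =C_1\,e^{2\pi i\nu\cdot B^{-1}\nu'-\pi i\nu'\cdot AB^{-1}\nu'}
 \prod_aF(\nu_a')
\end{equation}
with a constant $C_1$.

Let $\mathbf 1_{\rm e}$ and $\mathbf 1_{\rm o}$ be the indicator vectors of the
even and odd sites, and put
\[
 n_1=\mathbf 1_{\rm e}\cdot B^{-1}\mathbf 1_{\rm o},\qquad
 n_2=\mathbf 1_{\rm o}\cdot AB^{-1}\mathbf 1_{\rm o}.
\]
At $\Lambda=0$, the left side of \eqref{eq:Barnes} equals
$C_0e^{\pi ig/24}2^{-g/2}$, by \eqref{eq:cyc} and $L(\frac12)=\pi^2/12$. Also
$F(\frac12)=2^{-1/2}e^{\pi i/8}$. Therefore
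\begin{equation}\label{eq:C1}
 C_1=C_0\exp\Bigl(-\frac{\pi ig}{12}-\frac{\pi in_1}2+\frac{\pi in_2}4\Bigr).
\end{equation}
From \eqref{eq:Z} we have
$\cZ(e^{\pi i}s,-\nu)=e^{-\pi i\gamma}\cZ(s,\nu)/\prod_aF(\nu_a)$. Applying
Theorem~\ref{thm:as} to the numerator in \eqref{eq:Barnes} gives, along
$\cR_1$,
\begin{equation}\label{eq:conn}
 \tau(M;\Lambda)\sim C_1^{-1}e^{\pi i\gamma}\,
 e^{-2\pi i\nu\cdot B^{-1}\nu'+\pi i\nu'\cdot AB^{-1}\nu'}\,
 \cZ(e^{\pi i/2}|s|,-\mathsf P\nu'),
\end{equation}
provided that $|\operatorname{Re}\nu_a'|<\frac12$ and $\nu_a'\ne0$.

\begin{thm}\label{thm:const}
For all $t$ and $\Lambda$,
\[
 \hat\tau_j(\varpi^2t;\Lambda)=\hat C_T\,\hat\tau_{j+2}(t;\mathsf T\Lambda),
 \qquad
 \hat\tau_0(t;\Lambda)=\hat C_S\,\hat\tau_1(\varpi^{N-1}t;\mathsf S\Lambda),
\]
where
\[
 \boxed{\hat C_T=\exp\Bigl(\frac{\pi ig}{6h}+\frac{\pi ig}4\Bigr)},\qquad
 \boxed{\hat C_S=\exp\Bigl(-\frac{\pi i}h\Bigl((N-1)d+\frac{(p-1)qg}{12}\Bigr)\Bigr)}.
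\]
\end{thm}

\begin{proof}
The first relation is \eqref{eq:T}, since
$\nu\cdot\nu-(B\lambda+1)\cdot B\lambda=g/4$.

For the second, recall that $\tau$ is periodic in $\rho$ and that $B$ is
unimodular. So \eqref{eq:conn} also holds with $\nu'$ replaced by
$\nu''=B\rho-\frac12$. By \eqref{eq:Sdef}, $-\mathsf P\nu''$ is the value of
$\nu$ at $\mathsf S\Lambda$. The last factor of \eqref{eq:conn} is then the
asymptotics of $\tau_1(\varpi^{N-1}t;\mathsf S\Lambda)$. The ratio of the two
tau functions does not depend on $t$, so
\begin{equation}\label{eq:S}
 \tau_0(t;\Lambda)=C_1^{-1}e^{\pi i\gamma}\,
 e^{-2\pi i\nu\cdot B^{-1}\nu''+\pi i\nu''\cdot AB^{-1}\nu''}\,
 \tau_1(\varpi^{N-1}t;\mathsf S\Lambda).
\end{equation}
This extends to all $\Lambda$ by analyticity. At $\Lambda=0$ we have
$\hat\tau_j=\tau_j$, and \eqref{eq:C1} gives
\[
 \hat C_S^{-1}=(-1)^{n_1}C_0\,e^{-\pi i\gamma-\pi ig/12}.
\]
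Lemma~\ref{lem:parity} shows that $n_1\equiv d\pmod2$. It remains to insert
\eqref{eq:C0} and to use $g(q+h+1)=12d-(p-1)qg$.
\end{proof}

\subsection{Monodromy of the tau function}

\begin{thm}\label{thm:jump}
Across the Stokes line $\arg s=0$,
\begin{equation}\label{eq:jump}
 \boxed{\hat\tau_1(t;\bS_0\Lambda)
 =\exp\Bigl(\frac i{2\pi}\sum_{k=0}^{p-2}\cL(\mm^k\Lambda)\Bigr)\,
 \hat\tau_0(t;\Lambda).}
\end{equation}
After $N$ crossings,
\begin{equation}\label{eq:loop}
 \hat\tau_0(t;\Lambda)=\hat C_S\,\hat C_T^{(N-1)/2}\,
 \hat\tau_N(t;\bS_{N-1}\circ\cdots\circ\bS_0\,\Lambda).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:pot} and \eqref{eq:Smaps}, the two sides of \eqref{eq:jump} differ
by a constant factor. We evaluate it at $\Lambda_*$, where
$\bS_0\Lambda_*=\mathsf S\Lambda_*$. Comparing the coefficients of $t_1^d$ in
Theorem~\ref{thm:const} gives
\[
 \frac{\hat\tau_1(t;\mathsf S\Lambda_*)}{\hat\tau_0(t;\Lambda_*)}
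 =\hat C_S^{-1}e^{-\pi i(N-1)d/h}=\exp\frac{\pi i(p-1)qg}{12h}.
\]
By \eqref{eq:Kir}, this equals the exponential in \eqref{eq:jump}. The constant
is therefore $1$. Formula \eqref{eq:loop} follows from
Theorems~\ref{thm:main} and~\ref{thm:const}.
\end{proof}

Iterating \eqref{eq:cyc} $2h$ times returns both $t$ and $\Lambda$. The real
function $\sum_{k=0}^{2h-1}\cL(\mm^k\Lambda)$ is thus constant on the positive
locus. By $\mm^h=\mathsf I$ and \eqref{eq:Kir},
\[
 \sum_{k=0}^{h-1}\cL(\mm^k\Lambda)=\frac{\pi^2gq}6 .
\]
This recovers the dilogarithm identity of type $A_{p-1}\times A_{q-1}$
\cite{Nak}, which for $(2,3)$ is Abel's identity. Since $(h+N)d$ is even,
$C_0^h=e^{-\pi igq/12}$. Hence the $h$ prefactors in \eqref{eq:cyc} cancel over
one full turn of $M$.

\begin{rem}[Painlev\'e I]
For $(p,q)=(2,3)$ we have $A=0$, $B=-1$, $N=3$, $\ell=d=1$,
$\cA=12\sqrt3/5$ and $e^{-\beta}=144\sqrt3$. In the variable $z$ of \cite{IT},
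put $s=e^{\pi i}\frac{\sqrt2}3z^{5/4}$, and identify their $\rho$ with our
$\rho+\frac12$. Then $\cZ$ is the leading term of their block, up to a
constant. Modulo integer shifts, $\bS_0,\bS_1,\bS_2,\mathsf S,\mathsf T$ are
the inverses of their $\bS_\pi,\bS_0,\bS_{-\pi},\mathsf S,\mathsf T$. So
\eqref{eq:main} is their identity.

Formula \eqref{eq:C1} gives $C_1=e^{-\pi i/30}$, and \eqref{eq:Barnes} is the
formula of \cite{LR} with the opposite orientation. Equations \eqref{eq:T} and
\eqref{eq:S} give $C_T=e^{\pi i/30}$ and $C_S=e^{\pi i/20}$.
\end{rem}

\begin{rem}[The Ising equation]
For $(3,4)$ we have $g=3$, $d=5$, $N=5$ and $\ell=2$. The identity reads
$\bS_4\circ\cdots\circ\bS_0=\mathsf T^2\circ\mathsf S$ in $Sp(6,\mathbb Z)$. The
jump \eqref{eq:jump} contains six dilogarithms, and the constants are
$\hat C_T=e^{23\pi i/28}$ and $\hat C_S=e^{6\pi i/7}$.
\end{rem}

\section{Conclusions and outlook}

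The relation between Stokes maps and modular transformations holds for every
$(p,q)$ string equation, as a statement about actual solutions. The pentagon
relation is replaced by the periodicity of the T-system. The constants come
from Kirillov's identity and the order of vanishing of one symmetric tau
function.

We have not treated the Borel summation of the corrections to \eqref{eq:as},
nor identified $\mathsf S$ and $\mathsf T$ with changes of homology basis on
smooth spectral curves. The case of non-coprime $(p,q)$, where $B$ has a
kernel, also remains to be studied.

\appendix

\section{Proof of Theorem~\ref{thm:as}}

We use the steepest descent method \cite{DZ}. On $\cR_0$, put $s=-ir$ and
$x=M^{1/2}\xi$. Primes now denote derivatives in $\xi$, except in $\chi_p'$.

\subsection{Sheets and adapted bases}

Outside $[-2,2]$, write $\xi=2\cosh U$ with $U=b+iu$ and $b>0$. Sheet $l$ is
given by
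\[
 z_l=w_l+w_l^{-1},\qquad w_l^p=e^U,\qquad w_l^q=e^{(qU-2\pi il)/p}.
\]
Then $\phi_l=s\Phi(z_l)$ equals $\Theta(\zeta_l)+O(\zeta_l^{-1})$. Write
\[
 \frac{\sinh(hb/p)}h\,e^{iu}-\frac{\sinh((q-p)b/p)}{q-p}\,e^{-iu}
 =\varrho\,e^{i\psi},\qquad \varrho>0,\quad|\psi-u|<\frac\pi2 .
\]
This is possible because the first coefficient exceeds the second. A direct
computation gives
\begin{equation}\label{eq:c}
 \operatorname{Re}\phi_l=-2r\varrho\cos\frac{2\pi(l-c)}p,\qquad
 c=\frac{qu+p\psi}{2\pi}-\frac p4 .
\end{equation}
So the single function $c$ orders all $p$ exponentials.

The function $c$ is strictly increasing in $u$, and it approaches
$\frac h{2\pi}\arg x$ at infinity. At $\xi=2\cos u$ with $0<u<\pi$, its
boundary values are $qu/2\pi$ from above and $-qu/2\pi-p/2$ from below. Sheet
$l$ above continues into sheet $-l$ below.

Define
\begin{gather*}
 \delta(z)=\prod_a\Bigl(\frac{z-z_a^+}{z-z_a^-}\Bigr)^{\nu_a},\qquad
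 n_l=\kappa^le^{-\frac{p-1}{2p}U}\sqrt{\frac{1-w_l^{-2}}{1-e^{-2U}}},\\
 \mathbf f_l=n_l\,\delta(z_l)\,e^{\phi_l}\,(1,z_l,\dots,z_l^{p-1})^T,
\end{gather*}
with branches normalized at infinity. The function $n_l$ is a constant multiple
of $\sqrt{z_l'}$. Up to a constant diagonal matrix, $\mathbf f_l$ has the
asymptotics required in \eqref{eq:RH}. For $l'\equiv-l\pmod p$, the boundary
values on the segment satisfy
\begin{equation}\label{eq:nn}
 n_l^{\rm above}\,n_{l'}^{\rm below}=\kappa^{l+l'}p\,|z'| .
\end{equation}

We say that a vector $e$ \emph{represents} $v_l$ at $\xi$ if $|l-c|\le p/2$ and
\[
 e-v_l\in\operatorname{span}\{v_j:|j-c|<|l-c|\}.
\]
When $|l-c|=p/2$, we identify $v_{l+p}$ with $(-1)^{p-1}v_l$, as
\eqref{eq:rec} allows. With this convention the condition is open in $\xi$.

A basis $(e_l)$ of representatives, one for each sheet, is called
\emph{adapted}. It defines a \emph{WKB matrix} by $e_l\mapsto\mathbf f_l$. By
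\eqref{eq:c}, the WKB matrices of two adapted bases differ by a left factor
exponentially close to $1$.

\subsection{Parametrices}

Take small discs around $\xi_0,\dots,\xi_q$, and much thinner strips along the
segment between them. In the remaining exterior region, use the WKB matrix of
the basis $\{v_l:|l-c|<p/2\}$. Its jumps lie on the curves
$c\in\frac p2+\mathbb Z$ and are exponentially small.

\paragraph{Strips.}
Let $F_j^\pm$ be the span of the $j$ vectors $v_l$ with $l$ nearest to the
upper, respectively lower, boundary value of $c$. These flags are constant
along each strip. The determinant pairing $F_m^+$ with $F_{p-m}^-$ is one of
the $T_{m,n}(0)$, so the flags are transversal. The $p$ lines
$F_m^+\cap F_{p-m+1}^-$ therefore give a basis that, after scaling, is adapted
on both sides.

At $\xi_n$, the subspaces $V_m=F_{m+1}^+\cap F_{p-m+1}^-$ with
$m\equiv n\pmod2$ do not change, and $\mathbb C^p=\bigoplus_mV_m$. For $0<m<p$,
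the block $V_m$ is the sum of the $m$-th and $(m+1)$-th lines of an adjacent
strip. For $m=0,p$ it is a single line, which represents one sheet throughout
the disc and needs no local model.

For $0<m<p$, put
\[
 l_1=\frac{m-n}2-p,\qquad l_2=-\frac{m+n}2,\qquad l_3=\frac{n-m}2,\qquad
 l_4=\frac{n+m}2 .
\]

\paragraph{Nodes.}
Let $0<n<q$, and write $a=(m,n)$ and $\nu=\nu_a$. Project $v_{l_3},v_{l_4}$ to
$V_m$ along $F_{m-1}^+$, and $v_{l_1},v_{l_2}$ along $F_{p-m-1}^-$. Call the
results $e_1,\dots,e_4$. The adapted pairs are:
\begin{itemize}
\item $(e_3,e_4)$ in the upper half-disc, and $(e_1,e_2)$ in the lower one;
\item $(e_2,e_3)$ in the right strip, and $(e_1,e_4)$ in the left one.
\end{itemize}
The vectors $e_1,e_3$ belong to the branch $z_a^+$, and $e_2,e_4$ to $z_a^-$.

Define $\eta\sim\sqrt{s\varkappa_a}\,(\xi-\xi_n)$ by
$\phi^+-\phi^-=s\cA_a-\eta^2/2$. The model is the parabolic cylinder system
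\[
 \frac{\dd\mathbf y}{\dd\eta}=\begin{pmatrix}-\eta/2&\nu\\-1&\eta/2\end{pmatrix}
 \mathbf y .
\]
Its formal solution is $Y\eta^{\nu\sigma_3}e^{-\eta^2\sigma_3/4}$, where
$\det Y=1$ and
\[
 Y=\begin{pmatrix}1-\frac{\nu(\nu-1)}{2\eta^2}+O(\eta^{-4})&\frac\nu\eta+O(\eta^{-3})\\[1mm]
 \frac1\eta+O(\eta^{-3})&1+\frac{\nu(\nu+1)}{2\eta^2}+O(\eta^{-4})\end{pmatrix}.
\]
Let $\mathbf y_j$ be the solution that is asymptotic in
$|\arg\eta-j\pi/2|<3\pi/4$ to the first column for even $j$, and to the second
for odd $j$. For example, $\mathbf y_0=(D_\nu,D_{\nu-1})^T$. The connection
formulas \cite[\S12.2]{DLMF} give
$\mathbf y_{j+1}=\mathbf y_{j-1}+\mathsf s_j\mathbf y_j$, with
\[
 \mathsf s_0=\frac{\sqrt{2\pi}}{i\,\Gamma(\nu)},\qquad
 \mathsf s_{-1}=\frac{\sqrt{2\pi}\,e^{-\pi i\nu}}{\Gamma(1-\nu)},\qquad
 1+\mathsf s_0\mathsf s_{-1}=e^{-2\pi i\nu}.
\]

Let $[ij]$ be the ordered minor of $v_{l_i}$, $v_{l_j}$ and the consecutive
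vectors spanning $F_{p-m-1}^-$ and $F_{m-1}^+$. For a suitable area form on
$V_m$ we have $e_i\wedge e_j=\epsilon_i\epsilon_j[ij]$, where
$\epsilon_1=(-1)^{p-m-1}$, $\epsilon_2=\epsilon_3=1$ and
$\epsilon_4=(-1)^{m-1}$. The two configurations compare as follows, with $k=0$
where no argument is shown:
\[
\begin{array}{c|cccccc}
 ij&12&34&23&14&13&24\\ \hline
 {[ij]}&T_{m-1,n}&T_{m+1,n}&T_{m,n-1}&T_{m,n+1}&T_a(-1)&T_a(1)\\
 \det(\mathbf y_{i-3},\mathbf y_{j-3})&1&1&-1&e^{-2\pi i\nu}&\mathsf s_{-1}&-\mathsf s_0
\end{array}
\]
Since $\nu=(B\lambda)_a+\frac12$, the two cross-ratios agree. The four lines
are distinct because $\nu\notin\mathbb Z$. Hence there is a linear isomorphism
from $V_m$ to the solution space with $e_i\mapsto\mu_i\mathbf y_{i-3}$. It
satisfies
\begin{equation}\label{eq:mu}
 \frac{\mu_2\mu_4}{\mu_1\mu_3}
 =(-1)^{p-1}\frac{T_a(1)}{T_a(-1)}\,\frac{\mathsf s_{-1}}{\mathsf s_0}.
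\end{equation}
Each of the four adapted pairs is used inside its sector of validity.

\paragraph{Endpoints.}
Let $n=0$, so that $l_2=l_3$ and $l_4=l_1+p$. In the disc we have
$-\frac{p+1}2<c<\frac12$. Write \eqref{eq:rec} as
$v_{l_4}-(-1)^{p-1}v_{l_1}=\sum_jc_jv_j$, and put
\[
 e^+=v_{l_4}-\sum_{j>l_3}c_jv_j,\qquad
 e^-=(-1)^{p-1}v_{l_1}+\sum_{j<l_3}c_jv_j .
\]
Then $e^+-e^-=c_{l_3}v_{l_3}$, with $c_{l_3}=\pm T_{m,1}(0)\ne0$. The vectors
$e^\pm$ span the two lines of the strip in $V_m$. The vector $v_{l_3}$
represents itself throughout the disc. The vector $e^+$ represents sheet $l_4$
for $c>-p/2$, and $e^-$ represents it for $c<0$.

The sheets $l_3$ and $l_4$ meet at a simple ramification point. So
$\phi_{l_3}-\phi_{l_4}=-\frac43\eta^{3/2}$ defines a conformal coordinate
$\eta$, positive for $\xi>2$. In it, the curves $c=0$ and $c=-p/2$ are the rays
$\arg\eta=\pm\pi/3$.

Map $V_m$ linearly to the solutions $(y,\dd y/\dd\eta)^T$ of Airy's equation,
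sending $v_{l_3},e^+,e^-$ to solutions recessive at
$\arg\eta=0,\frac{2\pi}3,-\frac{2\pi}3$. The pairs $(v_{l_3},e^+)$ above,
$(v_{l_3},e^-)$ below, and $(e^+,e^-)$ in the strip are adapted, and they lie
inside their sectors of validity.

The endpoint $n=q$ is identical after shifting $c$ by $h/2$ and exchanging the
two sides. In total there are $p-1$ Airy blocks.

\paragraph{Gluing.}
The representatives of the $v_l$ span a local system of rank one on the
$z$-plane slit along $[-2,2]$. The lines of the strips extend it to the
complement of the points over the $\xi_n$.

In each two-dimensional block, the leading term of the model identifies this
local system with the branches of $\eta^{\pm\nu}$ or of $\eta^{-1/4}$. Its
monodromy is therefore $e^{\pm2\pi i\nu_a}$ at $z_a^\pm$, $-1$ at the
ramification points, and $1$ at the other punctures. The function
$\delta(z)\sqrt{z'}$ has the same monodromies. Hence the isomorphism
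$v_l\mapsto n_l\delta(z_l)$ extends across the slit, one subinterval at a time,
starting from $z=2$.

This has two consequences. First, the upper and lower WKB matrices agree in
each strip. Second, in each disc the ratio of the WKB matrix to the leading
term of the model is single-valued. That ratio is bounded at a node, and is
$O(|\xi-\xi_n|^{-1/2})$ at an endpoint, so it is holomorphic. It is invertible
for the same reason. The disc parametrix is this ratio times the direct sum of
the models.

\paragraph{The remainder.}
Let $\mathcal V$ be the matrix with columns $|z'|^{1/2}(1,z,\dots,z^{p-1})^T$,
continued from the real axis. On a circle, the disc parametrix equals $J$ times
the outer one. Up to exponentially small terms,
$J=\mathcal V\tilde J\mathcal V^{-1}$ with $\tilde J$ block diagonal. An Airy
block of $\tilde J$ is $1+O(r^{-1})$. A node block is
$\cE^{\sigma_3/2}Y\cE^{-\sigma_3/2}$, where $\cE$ is holomorphic and nonzero in
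the disc, and $\cE(\xi)/\cE(\xi_n)$ does not depend on $r$ or $\rho$.

To find $\cE$, match $\mu_i\mathbf y_{i-3}$ with $\mathbf f_{l_i}$. Then
multiply the upper and lower boundary values at a real point $\xi>\xi_n$. By
\eqref{eq:nn} and $l_1+l_3-l_2-l_4=-p$,
\[
 \cE^2=\kappa^{-p}\,\frac{\mu_2\mu_4}{\mu_1\mu_3}\,e^{2s\cA_a}\eta^{-4\nu}
 \frac{\delta_0(z^+)^2}{\delta_0(z^-)^2},\qquad
 \delta_0(z)=\prod_b\Bigl|\frac{z-z_b^+}{z-z_b^-}\Bigr|^{\nu_b}.
\]
Equation \eqref{eq:Tsys} gives
$T_a(1)T_a(-1)=-\mathsf s_0\mathsf s_{-1}e^{2\pi i(A\lambda)_a}$. Using
\eqref{eq:mu} and letting $\xi\to\xi_n$, we obtain
\begin{equation}\label{eq:E}
 \cE_a:=\cE(\xi_n)=\pm\frac{\Gamma(\nu_a)}{\sqrt{2\pi}}\,s^{-\nu_a}
 \exp\bigl(s\cA_a+(\beta\nu)_a+2\pi i\rho_a-\pi i(A\lambda)_a\bigr).
\end{equation}
The sign is constant because the parameter domain is connected.

Thus $J=1+O(r^{-1/2+\varsigma})$ on the circles, and all other jumps $J$ are
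exponentially close to $1$. By small-norm theory, \eqref{eq:RH} is solvable for
large $r$, and $\Psi$ is $R$ times the parametrix, with
$R=1+O(r^{-1/2+\varsigma})$. The jumps are analytic, so $R'$ obeys the bound
$O(r^{-1/2+\varsigma})$ too. The estimates are locally uniform in $\nu$ and
$\operatorname{Im}\rho$. By periodicity they are uniform in
$\operatorname{Re}\rho$.

\subsection{The tau function}

Let $\tilde\omega$ be the form \eqref{eq:omega} computed at fixed $\xi$ rather
than fixed $x$. The identity $\Res x\Tr Q^2=0$ gives
$\Res x\Tr(G^{-1}\partial_xG\,\partial_x\Theta)=\frac12\Tr\Delta^2$. Hence
\begin{equation}\label{eq:anom}
 \omega=\tilde\omega+\frac14\Tr\Delta^2\,\frac{\dd M}M
 =\tilde\omega+\frac{p^2-1}{24h}\,\frac{\dd s}s .
\end{equation}

Orient the circles counterclockwise, and let $\Psi_+$ and $R_+$ be the values
of the parametrix and of $R$ on the left of the jump contour. The matrix
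$\dd R\,R^{-1}$ is the Cauchy integral of its jump. Therefore
\begin{equation}\label{eq:split}
 \tilde\omega=\Res_{z=\infty}\dd(\log\delta+\phi-\Theta)\,\partial_z\phi
 -\frac1{2\pi i}\int\Tr\Bigl[(R_+^{-1}R_+'+\Psi_+'\Psi_+^{-1})\,\dd J\,J^{-1}\Bigr]\dd\xi .
\end{equation}
The other terms at infinity have no residue. Indeed, they pair
$\xi^{-1}(\text{lower triangular})+O(\xi^{-2})$ with
$(\text{strictly lower triangular})+O(\xi^{-1})$.

In the first term of \eqref{eq:split}, the part with $\log\delta$ gives
$s\,\cA\cdot\dd\nu$ by the residue theorem. For the other part, write
$\Phi=-\Phi_0(w)-\Phi_0(1/w)$ with $\Phi_0=w^h/h-w^{q-p}/(q-p)$. The series
$\Phi_0(w)$ contains only the powers $\xi^{h/p-2j}$, and $p\nmid h$. So only
the cross term has a residue, and it contributes
\[
 s\,\dd s\,\Res_{w=\infty}\Phi_0(1/w)\,\partial_w\Phi_0(w)
 =-\frac{2q}{q^2-p^2}\,s\,\dd s .
\]

For the integral, use the coordinates $r$, $\nu$ and
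$\tilde\rho=\rho-r\cA/2\pi$. At fixed $(\nu,\tilde\rho)$ the phases in
\eqref{eq:E} are frozen, so differentiating $J$ in $r$ gains a factor $r^{-1}$.
Call a one-form \emph{negligible} if its $\nu$- and $\tilde\rho$-components are
$O(r^{-1+2\varsigma}\log r)$ and its $r$-component is $O(r^{-2+2\varsigma})$.
Modulo negligible forms, the circle around $\xi_n$ contributes
\begin{equation}\label{eq:loc}
 -\Res_{\xi=\xi_n}\Tr\bigl(\phi'\tilde J^{-1}\dd\tilde J\bigr)
 -\dd\Res_{\xi=\xi_n}\Tr(\Pi\tilde J),\qquad \Pi=\mathcal V^{-1}\mathcal V' .
\end{equation}
Here $\phi'$ is diagonal, and only the off-diagonal entries of node blocks are
kept in the second term.

In an Airy block, the diagonal of $\tilde J-1$ starts with
$\sigma_3/(48\eta^{3/2})$, and the traceless part of $\phi'\dd\xi$ is
$-\sigma_3\eta^{1/2}\dd\eta$. The block contributes $-\frac1{24}\dd s/s$. The
$p-1$ blocks and \eqref{eq:anom} add up to $-\gamma\,\dd s/s$.

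In a node block, the traceless part of $\phi'\dd\xi$ is
$-\frac12\sigma_3\eta\,\dd\eta$, and
\[
 \Tr(\sigma_3\tilde J^{-1}\dd\tilde J)
 =\Tr(\sigma_3Y^{-1}\dd Y)+2Y_{12}Y_{21}\,\dd\log\cE .
\]
The first term of \eqref{eq:loc} is therefore
\[
 \nu_a\,\dd\log\cE_a+\Bigl(\frac12-\nu_a\Bigr)\dd\nu_a
 +\frac{\nu_a^2}2\,\frac{\dd s}s .
\]
We insert \eqref{eq:E} and use the identity
\[
 \nu\,\dd\log\Gamma(\nu)+\bigl(\tfrac12-\nu\bigr)\dd\nu
 =\dd\log\bigl[G_2(1+\nu)(2\pi)^{-\nu/2}\bigr].
\]
All the terms computed so far then add up to
$\dd\log\cZ+2\pi i\,\nu\cdot\dd\rho$.

Lagrange interpolation gives
$\Pi_{jk}=\operatorname{sgn}(z_j')\,|z_j'z_k'|^{1/2}/(z_k-z_j)$ for $j\ne k$.
So the second terms of \eqref{eq:loc} add up to $\dd\mathcal I$, where
\[
 \mathcal I=-\sum_a\frac{\Pi_{-+}\nu_a\cE_a+\Pi_{+-}\cE_a^{-1}}
 {\sqrt{s\varkappa_a}} .
\]
Since $\Pi_{\pm\mp}^2=\varkappa_ae^{\beta_{aa}}$ at the node, $\mathcal I$ is
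the sum in \eqref{eq:as}, with the coefficients \eqref{eq:sigma}. We have shown
that
\begin{equation}\label{eq:final}
 \omega=\dd\log\cZ+2\pi i\,\nu\cdot\dd\rho+\dd\mathcal I+\epsilon,
\end{equation}
where $\epsilon$ is negligible.

At fixed $r$, the form $\epsilon$ is holomorphic in the Stokes data, and it
tends to zero locally uniformly as $r\to\infty$. By Lemma~\ref{lem:omega},
$\dd\omega=2\pi i\,\dd\nu\wedge\dd\rho$ on an open set, and hence on the whole
chart. The same lemma shows that \eqref{eq:norm} defines an entire function
$\tau$, up to a constant.

By \eqref{eq:final}, the function $\tau/(\cZ e^{\mathcal I})$ converges as
$r\to\infty$ at fixed $(\nu,\tilde\rho)$. The relative error is
$O(r^{-1+2\varsigma})$, uniformly in $\operatorname{Re}\tilde\rho$. The limit
is a nonzero constant, which we normalize to $1$. This proves \eqref{eq:as}.
Finally, an integer shift of $\rho$ multiplies $\tau$ by a constant, and
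\eqref{eq:as} shows that this constant is $1$.\qed

\section{The Symmetric Solution}

\subsection{Stokes data and order of vanishing}

Consider the equation $(-p\,\partial_x)^p\psi=x^q\psi$. It has a solution
$\psi_0\sim x^{-q(p-1)/2p}e^{-x^{h/p}/h}$ in $|\arg x|<\pi(p+1)/h$, and its
rotations give the other recessive solutions \cite{DDT}. Normalize these by
\[
 \psi_l\sim\kappa^lx^{-\frac{p-1}{2p}}\zeta_l^{-g}e^{-\zeta_l^h/h}.
\]
Consecutive Wronskians are then equal, so the $\psi_l$ define a point $v_*$ of
$\mathcal M$.

Rotation acts diagonally on the Taylor coefficients at $x=0$. Hence, up to a
linear map,
\[
 v_l=\bigl(e^{2\pi il(j-\frac{p-1}2)/h}\bigr)_{j=0}^{p-1}.
\]
The Vandermonde formula gives
\[
 T^*_{m,n}=\prod_{i=1}^m\prod_{j=1}^{p-m}
 \frac{\sin\bigl(\pi(n+i+j-1)/h\bigr)}{\sin\bigl(\pi(i+j-1)/h\bigr)}>0 .
\]
This is independent of $k$ and invariant under $\mathsf V$. By \eqref{eq:per}
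it is also invariant under $\mathsf I$. The dual vectors are moved by the
inverse transpose of the same diagonal matrix, which has the same spectrum. So
they define the same point, as was used in Lemma~\ref{lem:sym}.

\begin{lem}
The function $\tau(t_1,0,\dots,0;\Lambda_*)$ vanishes to order exactly $d$ at
$t_1=0$.
\end{lem}

\begin{proof}
Let $W$ be the space of series $f\in\mathbb C((\zeta^{-1}))$ for which there is
an entire row vector $\psi$ with
\[
 \psi v_l\sim\kappa^lx^{-\frac{p-1}{2p}}f(\zeta_l)e^{\Theta(\zeta_l)}
 \quad\text{for all }l,\text{ at }t=0 .
\]
The rows of the Wronskian matrix give elements of $W$ of degrees $qj-g$, for
$0\le j<p$. Dividing by this matrix and applying Liouville's theorem shows that
they generate $W$ over $\mathbb C[\zeta^p]$.

The degrees in $W$ therefore form the semigroup generated by $p$ and $q$,
shifted by $-g$. This semigroup has $g$ gaps, whose sum is $g(2pq-h-1)/6$. So
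$W$ is a point of index zero in the Sato Grassmannian, in a cell of codimension
\[
 \frac{g(2pq-h-1)}6-\binom g2=d .
\]
By \cite[Proposition~8.6]{SW}, the Sato tau function $\tau_W$ vanishes on the
$t_1$-axis to order exactly $d$. The proof given there uses only the Schur
expansion, so it applies to formal series.

In particular, the condition $e^{t_1\zeta}f\in W[[t_1]]$ has only one solution
of degree at most $0$, up to a factor. It is the Baker function
$1+f_1\zeta^{-1}+\cdots$, for which $f_1=-\partial_{t_1}\log\tau_W$.

Now consider entire rows $\psi$ at time $t_1$ whose series has degree at most
$0$. Finding them is a Toeplitz problem of index one for the loop
$\Psi_\infty$. It therefore has a nonzero solution holomorphic in $t_1$.
Expanding in $t_1$ shows that the series of this solution is a multiple of the
Baker function. The same argument excludes families of negative degree, so
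\eqref{eq:RH} is solvable for small $t_1\ne0$.

The Jimbo--Miwa--Ueno formula gives $\partial_{t_1}\log\tau=-f_1$, where $f_1$
is read from the first row of $\Psi$. Thus $\tau$ and $\tau_W$ vanish to the
same order.
\end{proof}

\subsection{A parity identity}

\begin{lem}\label{lem:parity}
We have $n_1\equiv d\pmod 2$.
\end{lem}

\begin{proof}
The integer $n_1$ is the sum of the entries of $u=B^{-1}\mathbf 1_{\rm o}$.

If $p$ and $q$ are odd, then $u$ is invariant under $\mathsf I$, which fixes no
site. So $n_1$ is even, and so is $d$.

If $p$ is even, then $u$ is invariant under $\mathsf V$. Modulo $2$, only the
line $m=p/2$ contributes to the sum. At the odd sites of this line, the
equation for $u$ reduces to $u_{p/2,n-1}+u_{p/2,n+1}\equiv1$. Starting from the
even end of the line, the entries are congruent to $1,2,\dots,(q-1)/2$. Their
sum is $(q^2-1)/8$, which is congruent to $d$.

If $q$ is even, exchange the roles of $m$ and $n$.
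\end{proof}

\begin{thebibliography}{99}

\bibitem{BSSV} S.~Baldino, R.~Schiappa, M.~Schwick and R.~Vega,
\emph{Resurgent Stokes data for Painlev\'e equations and two-dimensional
quantum (super) gravity}, Commun. Number Theory Phys. \textbf{17} (2023),
385--552.

\bibitem{CNV} S.~Cecotti, A.~Neitzke and C.~Vafa, \emph{R-twisting and 4d/2d
correspondences}, arXiv:1006.3435.

\bibitem{CIY} C.-T.~Chan, H.~Irie and C.-H.~Yeh, \emph{Duality constraints on
string theory: instantons and spectral networks}, arXiv:1308.6603.

\bibitem{DZ} P.~Deift and X.~Zhou, \emph{A steepest descent method for
oscillatory Riemann--Hilbert problems}, Ann. of Math. \textbf{137} (1993),
295--368.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions},
\url{https://dlmf.nist.gov}.

\bibitem{DDT} P.~Dorey, C.~Dunning and R.~Tateo, \emph{Differential equations
for general $SU(n)$ Bethe ansatz systems}, J. Phys. A \textbf{33} (2000),
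8427--8441.

\bibitem{FIM} M.~Fukuma, H.~Irie and Y.~Matsuo, \emph{Notes on the algebraic
curves in $(p,q)$ minimal string theory}, arXiv:hep-th/0602274.

\bibitem{Hay} N.~Hayford, \emph{Asymptotic properties of a special solution to
the $(3,4)$ string equation}, arXiv:2507.22646.

\bibitem{ILTZ} N.~Iorgov, O.~Lisovyy, N.~Tamarin and Yu.~Zhuravlov,
\emph{Painlev\'e II connection problem revisited}, arXiv:2610.28227.

\bibitem{ILP} A.~Its, O.~Lisovyy and A.~Prokhorov, \emph{Monodromy dependence
and connection formulae for isomonodromic tau functions}, Duke Math. J.
\textbf{167} (2018), 1347--1432.

\bibitem{IM} K.~Iwaki and M.~Mari\~no, \emph{Resurgent structure of the
topological string and the first Painlev\'e equation}, SIGMA \textbf{20}
(2024), 028.

\bibitem{IT} K.~Iwaki and N.~Tamarin, \emph{Resurgence and modularity in the
first Painlev\'e equation}, arXiv:2610.38584.

\bibitem{KRSST} J.~Kager, J.~Rodrigues, R.~Schiappa, M.~Schwick and
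N.~Tamarin, \emph{Exact solutions to matrix models and string theories: the
global construction}, arXiv:2611.23366.

\bibitem{Kap} A.~A.~Kapaev, \emph{Asymptotic behavior of the solutions of the
Painlev\'e equation of the first kind}, Differentsial'nye Uravneniya
\textbf{24} (1988).

\bibitem{KK} A.~A.~Kapaev and A.~V.~Kitaev, \emph{Connection formulae for the
first Painlev\'e transcendent in the complex domain}, Lett. Math. Phys.
\textbf{27} (1993), 243--252.

\bibitem{Kir} A.~N.~Kirillov, \emph{Identities for the Rogers dilogarithm
function connected with simple Lie algebras}, J. Soviet Math. \textbf{47}
(1989), 2450--2459.

\bibitem{LR} O.~Lisovyy and J.~Roussillon, \emph{On the connection problem for
Painlev\'e I}, J. Phys. A \textbf{50} (2017), 255202.

\bibitem{Mal} B.~Malgrange, \emph{Sur les d\'eformations isomonodromiques I,
II}, in Progr. Math. \textbf{37}, Birkh\"auser (1983).

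\bibitem{Moore} G.~Moore, \emph{Matrix models of 2D gravity and isomonodromic
deformation}, Prog. Theor. Phys. Suppl. \textbf{102} (1990), 255--285.

\bibitem{Nak} T.~Nakanishi, \emph{Dilogarithm identities for conformal field
theories and cluster algebras: simply laced case}, Nagoya Math. J.
\textbf{202} (2011), 23--43.

\bibitem{Pal} J.~Palmer, \emph{Zeros of the Jimbo, Miwa, Ueno tau function},
J. Math. Phys. \textbf{40} (1999), 6638--6681.

\bibitem{Scott} J.~S.~Scott, \emph{Grassmannians and cluster algebras}, Proc.
London Math. Soc. \textbf{92} (2006), 345--380.

\bibitem{SW} G.~Segal and G.~Wilson, \emph{Loop groups and equations of KdV
type}, Publ. Math. IH\'ES \textbf{61} (1985), 5--65.

\bibitem{SS} N.~Seiberg and D.~Shih, \emph{Branes, rings and matrix models in
minimal (super)string theory}, JHEP \textbf{02} (2004), 021.

\bibitem{Tam} N.~Tamarin, \emph{Resurgence, monodromy, and cluster algebras
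along the Painlev\'e I KdV hierarchy}, PhD thesis, Universidade de Lisboa
(2026).

\bibitem{Vol} A.~Yu.~Volkov, \emph{On the periodicity conjecture for
Y-systems}, Commun. Math. Phys. \textbf{276} (2007), 509--517.

\end{thebibliography}
\end{document}
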